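\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Index}{\mathsf{Index}}
\DeclareMathOperator{\Inf}{\mathsf{Inf}}
\DeclareMathOperator{\FM}{\mathsf{FM}}

\newcommand{\sym}{\mathfrak S}
\newcommand{\alt}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\reg}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
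\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\begin{document}
\title{A short proof that the Nakajima functors are $\P$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth surface $X$ and $n>\max\{\ell,1\}$, Krug lifted the Nakajima operators to $\P^{n-1}$-functors $H_{\ell,n}\colon \D^b(X\times X^{[\ell]})\to \D^b(X^{[n+\ell]})$. We give a short, self-contained proof of his theorem. Two elementary filtrations show that the monad of $H_{\ell,n}$ has the expected form up to an error term in degrees at least $2n-1$. Serre duality then forces the error term to vanish.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth surface. Nakajima \cite{Nak} and Grojnowski \cite{Groj} described the cohomology of the Hilbert schemes $X^{[m]}$ in terms of operators $\Ho^*(X\times X^{[\ell]})\to \Ho^*(X^{[n+\ell]})$ which add a point of multiplicity $n$ to a subscheme. One can look for analogues of these operators between derived categories by using the equivalences $\D^b(X^{[m]})\cong \D^b_{\sym_m}(X^m)$ of \cite{BKR} and \cite{Hai}.

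For $\ell=0$ the analogue is the push-forward along the small diagonal. Krug \cite{Kru0}, and independently Donovan, found that it is a $\P^{n-1}$-functor in the sense of Addington \cite{Add}, so that it induces an autoequivalence of $\D^b(X^{[n]})$. For general $\ell$, Krug \cite{Kru} wrote down a complex $\cP=(\cP^0\to\dots\to\cP^\ell)$ of sums of structure sheaves of partial diagonals and studied the \textit{Nakajima functor}
\[H_{\ell,n}=\FM_{\cP}\colon \D^b_{\sym_\ell}(X\times X^\ell)\to \D^b_{\sym_{n+\ell}}(X^{n+\ell})\,.\]
We recall the definition in Section \ref{kernel}.

\subsection{Main result}
Let $D$ be the autoequivalence of $\D^b_{\sym_\ell}(X\times X^\ell)$ given by the tensor product with $(\omega_X^{-1}\boxtimes\reg_{X^\ell})[-2]$. It is called $\bar S_X^{-1}$ in \cite{Kru}. We give a new proof of

\begin{theoremA}[{\cite[Theorem C]{Kru}}]
For every smooth surface $X$ and all $\ell\ge0$ and $n>\max\{\ell,1\}$, the functor $H_{\ell,n}$ is a $\P^{n-1}$-functor with cotwist $D$. In particular,
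\[H_{\ell,n}^R\circ H_{\ell,n}\cong \id\oplus D\oplus\dots\oplus D^{n-1}\,.\]
\end{theoremA}
All three conditions of a $\P$-functor are proved on the level of kernels. We use only the standard formalism of Fourier--Mukai transforms and Serre duality. In particular, the case $\ell=0$ is not assumed.

\subsection{Structure of the proof}
Let $\cD$ be the kernel of $D$. There are three steps.
\begin{enumerate}
\item We show that $\cP^R\star\cP^j$ for $j\ge1$, and the cone of a natural map $\bigoplus_{k<n}\cD^k\to\cP^R\star\cP^0$, lie in degrees $\ge 2n-1$. A lower bound on degrees passes to extensions, so we can filter $\cP$ and ignore the maps between the graded pieces. The only differential that we need to know is a surjection $S^{c+1}A\to S^cA$ between symmetric powers of the four-dimensional algebra $A=\Ext^*(\C(x),\C(x))$.
\item The bound kills the obstruction to lifting a degree two operator on $\cP^0$ to an operator $h$ on $\cP$. The powers of $h$ give a map $\phi\colon\bigoplus_{k<n}\cD^k\to \cP^R\star\cP$. It is compatible with the monad structure by construction, and its cone lies in degrees $\ge 2n-1$.
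\item Serre duality shows that the same cone lies in degrees $\le 2n-2$. Hence it is zero.
\end{enumerate}

\subsection{Comparison to earlier work}
The only earlier proof of Theorem A that we know of is the one in \cite[Section 4]{Kru}. There, all the products $\cP^{iR}\star\cP^j$ are computed from the self-intersection formula of \cite{AC}. The maps between them are identified in both directions with the help of \cite[Appendix B]{Sca}, and the unwanted terms are cancelled in two rounds of spectral sequences. The monad condition is then deduced from \cite{Kru0} by extension over a subset of codimension two. None of these steps is needed here.

We take from \cite{Kru} the short argument for the relation between the two adjoints, and the idea of comparing $\cP^R\star\cP$ to $\cP^R\star\cP^0$ in low degrees, which is used in \cite[Section 4.11]{Kru} to split the monad. The bound $2n-1$ can also be read off from the full computation in \cite[Section 4.10]{Kru}. What is new is that this bound has a direct proof and that it suffices. Lemma \ref{lzero} is a variant of the computation of invariants in \cite[Appendix B]{Sca} and \cite[Section 3]{Kru0}. Bounding a kernel by skyscraper sheaves and Serre duality is a method familiar from \cite{BO} and \cite{BKR}. Finally, for a fixed point of $X$ the complex $\cP$ has the shape of the categorical vertex operators of \cite{CL}. This analogy suggested the filtrations in Section \ref{mainproof}.

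\smallskip
\noindent
\textbf{Convention.} The ground field is $\C$ and points are closed points. Varieties are separated, so smooth surfaces are quasi-projective.

\tableofcontents

\section{The functors}
\subsection{Equivariant kernels}\label{kernels}
We refer to \cite[Section 4]{BKR} and \cite{Plo} for equivariant derived categories. Functors between them are derived; this includes the restriction $E_{|Z}$ of a complex to a subvariety. For a finite group $G$ we have $\Hom^*_G=(\Hom^*)^G$. For a subgroup $U\subset G$, the inflation $\Inf_U^G$ (also called induction) is adjoint on both sides to the forgetful functor, which we omit from the notation.

Let $G$ and $G'$ act on smooth varieties $M$ and $M'$. A \textit{kernel} is an object $\cP\in\D^b_{G\times G'}(M\times M')$ whose support is proper over both factors. It defines the functor $\FM_\cP(E)=[\pr_{M'*}(\pr_M^*E\otimes\cP)]^G$. We write $\cQ\star\cP$ for the convolution, which is the kernel of $\FM_\cQ\circ\FM_\cP$. By Grothendieck duality, the adjoints of $\FM_\cP$ have the kernels
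\begin{equation}\label{adjoints}
\cP^R=\cP^\vee\otimes\pr_M^*\omega_M[\dim M]\quad,\quad \cP^L=\cP^\vee\otimes\pr_{M'}^*\omega_{M'}[\dim M']\,.
\end{equation}
The units and counits come from morphisms of kernels, and $\Hom(\cP\star\cZ,\cQ)\cong\Hom(\cZ,\cP^R\star\cQ)$ for kernels $\cZ$ on $M\times M$ and $\cQ$ on $M\times M'$; see \cite{CW}, \cite{AL}.

\subsection{$\P$-functors}\label{Pdef}
A Fourier--Mukai transform $F$ is a \textit{$\P^{n-1}$-functor} \cite{Add}, with \textit{cotwist} an autoequivalence $D$ of its source, if the following conditions hold.
\begin{itemize}
\item[(i)] $F^RF\cong\id\oplus D\oplus\dots\oplus D^{n-1}$.
\item[(ii)] For $0\le k\le n-2$, the component $D\circ D^k\to D^j$ of the monad multiplication $F^RFF^RF\to F^RF$ is the identity for $j=k+1$ and zero for $j>k+1$.
\item[(iii)] $F^R\cong D^{n-1}F^L$.
\end{itemize}
Such functors are called split $\P^{n-1}$-functors in \cite{ALP}.

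\subsection{Notations}
We write $[k]=\{1,\dots,k\}$, and $\alt_k$ for the sign character of $\sym_k$. A complex \textit{lies in degrees $\ge a$} if its cohomology vanishes in all smaller degrees. We set
\[m:=n+\ell\quad,\quad Y:=X\times X^\ell\quad,\quad Y_x:=\{x\}\times X^\ell\quad\text{for $x\in X$}\,.\]
We will evaluate functors on two kinds of objects of $\D^b_{\sym_\ell}(Y)$, namely
\[G_x:=\Inf_1^{\sym_\ell}\reg_{Y_x}\quad\text{for $x\in X$}\quad,\quad C_p:=\Inf_1^{\sym_\ell}\C(p)\quad\text{for $p\in Y$}\,.\]
The kernel $\cD^k$ of $D^k$ is a sheaf placed in degree $2k$.

\subsection{The Fourier--Mukai kernel}\label{kernel}
The following definition from \cite[Section 2.4]{Kru} makes sense for all $\ell\ge0$ and $n\ge1$. Let $\Index(i)$ be the set of triples $(I,J,\mu)$ where $I\subset[\ell]$ has $i$ elements, $J\subset[m]$ has $n+i$ elements, and $\mu\colon[\ell]\setminus I\to[m]\setminus J$ is a bijection. Denote the points of $Y\times X^m$ by $(x,x_1,\dots,x_\ell,y_1,\dots,y_m)$ and set
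\[\Gamma_{I,J,\mu}:=\bigl\{x=x_a=y_b\text{ for $a\in I$, $b\in J$}\,,\quad x_a=y_{\mu(a)}\text{ for $a\notin I$}\bigr\}\,,\]
\[\cP^i:=\bigoplus_{\Index(i)}\reg_{\Gamma_{I,J,\mu}}\otimes\det(\C^J)\,.\]
Here $\det(\C^J)\subset\wedge^{n+i}\C^m$ is spanned by the wedge product of the basis vectors $e_b$ with $b\in J$. The group $\sym_\ell\times\sym_m$ acts by permuting the coordinates, with $\sym_m$ also permuting the $e_b$. The differential has one component for every $(I,J,\mu)$ and every $a\in[\ell]\setminus I$. This component goes to the summand indexed by $I\cup\{a\}$, $J\cup\{\mu(a)\}$ and the restriction of $\mu$, and it is the restriction of sections tensored with $e_{\mu(a)}\wedge(-)$.

This defines the complex $\cP$ in degrees $0,\dots,\ell$. We set $H:=H_{\ell,n}:=\FM_\cP$ and $H^i:=\FM_{\cP^i}$, and we denote the projection by $\pi\colon\cP\to\cP^0$.

\subsection{Adjoint kernels}\label{cond3}
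As $\dim X$ is even, $\omega_{X^m}$ is $\omega_X^{\boxtimes m}$ with the linearisation that permutes the factors, and likewise for $\omega_{X^\ell}$. On $\Gamma_{I,J,\mu}$, the tuple $(y_1,\dots,y_m)$ is a rearrangement of $(x,\dots,x,x_1,\dots,x_\ell)$. This identifies the pull-backs of $\omega_{X^m}$ and $\omega_X^n\boxtimes\omega_{X^\ell}$ to $\Gamma_{I,J,\mu}$. The identification does not depend on the chosen rearrangement, because permutations act trivially on tensor powers of a line bundle. So it commutes with the differentials and with the group action, and we get
\begin{equation}\label{twist}
\cP\otimes\pr_{X^m}^*\omega_{X^m}\cong\cP\otimes\pr_Y^*(\omega_X^n\boxtimes\omega_{X^\ell})\,.
\end{equation}
Since $2m-\dim Y=2(n-1)$, the formulae (\ref{adjoints}) and (\ref{twist}) give $\cP^R\cong\cD^{n-1}\star\cP^L$. This is condition (iii).

\subsection{The functor at a point of the surface}\label{atpoint}
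Fix $x\in X$ and let $L_J:=\{y_b=x\text{ for all }b\in J\}\subset X^m$. Every $\Gamma_{I,J,\mu}$ is smooth over the first factor $X$, and its fibre over $x$ projects isomorphically onto $L_J$. Hence $H(G_x)$ is the $\sym_m$-equivariant complex $V=V_{\ell,n}$ with terms
\[V^i=H^i(G_x)=\bigoplus_{\Index(i)}\reg_{L_J}\otimes\det(\C^J)\]
and with the differential described above. For $k\le m$ we consider the $\sym_k$-equivariant sheaves
\[E_k:=\C(x)^{\boxtimes k}\otimes\alt_k\quad\text{on $X^k$}\quad,\quad T_k:=E_k\boxtimes\reg_{X^{m-k}}\quad\text{on $X^m$}\,.\]
Let $V_I\subset V^{|I|}$ be the sum of the summands with a given $I$. The group $\sym_m$ permutes these summands transitively, and the stabiliser of $(I,J,\mu)$ is $\sym_J$. Thus
\begin{equation}\label{VI}
V_I\cong\Inf_{\sym_{n+|I|}}^{\sym_m}T_{n+|I|}\,.
\end{equation}

\section{Techniques}
\subsection{Symmetric powers of the Ext algebra of a point}
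The algebra $A:=\Ext^*(\C(x),\C(x))$ is the exterior algebra on the two-dimensional tangent space $A^1$. Write $A=\C\oplus A^+$ with $A^+=A^1\oplus A^2$. The projection $\alpha\colon A\to\C=\Ext^*(\reg_X,\C(x))$ is given by composition with $\reg_X\to\C(x)$.

For a graded vector space $N$ we set $S^cN:=(N^{\otimes c})^{\sym_c}$, where the action follows the Koszul sign rule. The K\"unneth formula gives
\begin{equation}\label{kuenneth}
\Hom^*_{\sym_c}(E_c,E_c)\cong S^cA\cong \Hom^*_{\sym_c}(T_c,E_m)\quad\text{for $c\le m$}\,.
\end{equation}

\begin{lemma}\label{partial}
The map $\partial:=\id^{\otimes c}\otimes\,\alpha\colon S^{c+1}A\to S^cA$ is surjective. Its kernel is $S^{c+1}A^+$, which lies in degrees $\ge2c$. Furthermore, $\dim S^nA=4n$ for $n\ge1$.
\end{lemma}
\begin{proof}
An element of $S^cA$ is determined by its components in $(A^+)^{\otimes j}\otimes 1^{\otimes(c-j)}$ for $0\le j\le c$, and these are arbitrary elements of $S^jA^+$. So $S^cA\cong\bigoplus_{j\le c}S^jA^+$, and $\partial$ is the projection which forgets the summand $j=c+1$. The space $S^jA^+$ is the sum of the spaces $\wedge^rA^1\otimes(A^2)^{\otimes(j-r)}$ for $0\le r\le\min\{2,j\}$, which have degree $2j-r$. Its dimension is $1$ for $j=0$, $3$ for $j=1$, and $4$ for $j\ge2$.
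\end{proof}

\subsection{The case $\ell=0$ at a point}
The push-forward along the diagonal $\delta\colon X\to X^n$ gives a homomorphism of algebras $\delta_*\colon A\to S^nA\subset A^{\otimes n}$. In degree one it is the tangent map $u\mapsto u_1+\dots+u_n$, where $u_b$ stands for $u$ placed in the $b$-th factor. Let $\theta$ be a generator of $A^2$ and set $t:=\theta_1+\dots+\theta_n$. This is a central element of $S^nA$.

\begin{lemma}\label{lzero}
The map $\bigoplus_{k=0}^{n-1}A[-2k]\to S^nA$, $(a_k)\mapsto\sum_kt^k\delta_*(a_k)$, is an isomorphism.
\end{lemma}
\begin{proof}
Both sides have dimension $4n$, so it is enough to prove injectivity. The kernel is a graded $A$-submodule. If it is non-zero, it meets the socle $\bigoplus_k\C\theta[-2k]$. The summands of the socle have different degrees, so we would get $t^k\delta_*(\theta)=0$ for some $k\le n-1$. But if we write $\theta=uv$ with $u,v\in A^1$, then
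\[t^{n-1}\delta_*(\theta)=(n-1)!\,\Bigl(\sum_b\prod_{a\ne b}\theta_a\Bigr)\Bigl(\sum_bu_b\Bigr)\Bigl(\sum_bv_b\Bigr)=n!\,\theta_1\cdots\theta_n\neq0\,.\qedhere\]
\end{proof}

\subsection{Negligible kernels}
Let $n>\max\{\ell,1\}$. For a kernel $\cZ\in\D^b_{\sym_\ell\times\sym_\ell}(Y\times Y)$ and $E,E'\in\D^b(Y)$, adjunction gives
\[\Hom^*_{\sym_\ell}\bigl(\Inf_1^{\sym_\ell} E',\FM_\cZ(\Inf_1^{\sym_\ell} E)\bigr)\cong\Ho^*\bigl(Y\times Y,\cZ\otimes(E\boxtimes E'^\vee)\bigr)\,.\]
We have $\reg_{Y_z}^\vee\cong\reg_{Y_z}[-2]$ and $\C(q)^\vee\cong\C(q)[-2\ell-2]$. Hence, for $x,z\in X$ and $p,q\in Y$,
\begin{align}
\Hom^i_{\sym_\ell}(G_z,\FM_\cZ(G_x))&\cong\Ho^{i-2}\bigl(Y_x\times Y_z,\cZ_{|Y_x\times Y_z}\bigr)\,,\label{testG}\\
\Hom^i_{\sym_\ell}(C_q,\FM_\cZ(C_p))&\cong\Ho^{i-2\ell-2}\bigl(\cZ_{|(p,q)}\bigr)\,.\label{testC}
\end{align}
We call $\cZ$ \textit{negligible} if $\cZ_{|Y_x\times Y_z}$ is zero whenever $x\ne z$ and lies in degrees $\ge2n-3$ whenever $x=z$. This property is local on $Y\times Y$. It is preserved by extensions and by the shift $[-1]$.

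\begin{lemma}\label{negl}
Let $\cZ$ be negligible. Then
\begin{itemize}
\item[(a)] $\cZ$ lies in degrees $\ge2n-1$,
\item[(b)] $\Hom^i_{\sym_\ell}(C_q,\FM_\cZ(C_p))=0$ for all $i\le0$ and $p,q\in Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N$ be a bounded complex of coherent sheaves whose lowest non-zero cohomology is $\cH^a(N)$. For a function $f$, let $N/f$ be the cone of $f\colon N\to N$. Then $N/f$ lies in degrees $\ge a-1$, and
\[\cH^{a-1}(N/f)=\ker\bigl(f\colon\cH^a(N)\to\cH^a(N)\bigr)\quad,\quad \cH^a(N)/f\cH^a(N)\subset\cH^a(N/f)\,.\]
Locally, the restriction from $Y$ to $Y_x$ consists of two such steps, one for each coordinate at $x$. The complex $\cZ_{|Y_x\times Y}$ is supported on $Y_x\times Y_x$. So, by the first formula, restricting it to $Y_x\times Y_x$ lowers its lowest degree by exactly two. Hence $\cZ_{|Y_x\times Y}$ lies in degrees $\ge2n-1$ for every $x$. The second formula and Nakayama's lemma now give (a).

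As $Y_x\times Y_x$ is smooth of dimension $4\ell$, every fibre $\cZ_{|(p,q)}$ lies in degrees $\ge2n-3-4\ell$. This number is at least $-2\ell-1$ because $n>\ell$. So (b) follows from (\ref{testC}).
\end{proof}

\section{Proof of the main result}\label{mainproof}
\subsection{Two filtrations}
In this subsection $X$ is affine, $x\in X$ is fixed, and we use the notation of Section \ref{atpoint}. If a complex has a finite filtration and $\Hom^*(N,T)$ lies in degrees $\ge a$ for every graded piece $N$, then the same holds for the complex itself. We apply this twice.

\begin{lemma}\label{first}
For all $\ell\ge1$ and $n\ge1$, the space $\Hom^*_{\sym_m}(V_{\ell,n},E_m)$ lies in degrees $\ge2n-1$.
\end{lemma}
\begin{proof}
Filter $V_{\ell,n}$ by the subcomplexes given by the conditions $|I\setminus\{1\}|\ge i$. The $i$-th graded piece is the direct sum of the two-term complexes
\[N_I=\bigl(V_I\to V_{I\cup\{1\}}\bigr)\quad\text{for $1\notin I$ and $|I|=i$}\,,\]
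placed in degrees $i$ and $i+1$. Set $c=n+i$ and choose a summand $(I,[c],\mu)$ of $V_I$ with $\mu(1)=c+1$. On this summand the differential of $N_I$ has a single component. Up to sign, it is the map $T_c\to T_{c+1}$ given by $\reg_X\to\C(x)$ in the $(c+1)$-st factor. By (\ref{VI}) and (\ref{kuenneth}), the functor $\Hom^*_{\sym_m}(-,E_m)$ therefore turns the differential into $\pm\partial\colon S^{c+1}A\to S^cA$. By Lemma \ref{partial},
\[\Hom^*_{\sym_m}(N_I,E_m)\cong (S^{c+1}A^+)[i+1]\,,\]
and this lies in degrees $\ge2c-i-1=2n+i-1$.
\end{proof}

Let $W$ be the sum of the summands of $V^0$ with $J=[n]$. Let $w\colon V\to W$ be the projection, which is a morphism of $\sym_n\times\sym_\ell$-equivariant complexes.

\begin{lemma}\label{second}
Let $n>\ell$. The spaces $\Hom^*_{\sym_k}(V,T_k)$ for $n<k\le m$ and the space $\Hom^*_{\sym_n}(\ker w,T_n)$ lie in degrees $\ge2n-1$.
\end{lemma}
\begin{proof}
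Let $n\le k\le m$. To a triple $(I,J,\mu)$ we attach the set $S:=J\setminus[k]$ and the injection
\[\nu:=\mu^{-1}\colon[m]\setminus([k]\cup S)\to[\ell]\,.\]
Both are unchanged by the action of $\sym_k$. A component of the differential either enlarges $S$ or preserves the pair $(S,\nu)$. So the conditions $|S|\ge s$ define a $\sym_k$-equivariant filtration of $V$ whose graded pieces are direct sums of complexes $N_{S,\nu}$, one for each pair $(S,\nu)$.

Fix such a pair and set $s=|S|$. The summands of $N_{S,\nu}$ are indexed by a subset $I$ of $[\ell]\setminus\operatorname{im}\nu$, a subset $J\cap[k]$ of $[k]$ with $n-s+|I|$ elements, and a bijection between their complements. Comparing with the definition of $V$, we see that
\[N_{S,\nu}\cong V_{k-n+s,\,n-s}\boxtimes\C(x)^{\boxtimes s}\boxtimes\reg_X^{\boxtimes(m-k-s)}\]
up to the order of the last $m-k$ factors. The signs in the differentials agree since the elements of $S$ are larger than those of $[k]$. Note that $n-s\ge1$, because $s\le m-k\le\ell<n$. As $\Ext^*(\C(x),\reg_X)\cong\C[-2]$, the K\"unneth formula gives
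\[\Hom^*_{\sym_k}(N_{S,\nu},T_k)\cong\Hom^*_{\sym_k}(V_{k-n+s,\,n-s},E_k)[-2s]\otimes\Ho^0(\reg_X)^{\otimes(m-k-s)}\,.\]
By Lemma \ref{first}, this lies in degrees $\ge 2(n-s)-1+2s=2n-1$ unless $k=n$ and $s=0$. For $k=n$, the subcomplex given by $|S|\ge1$ is exactly $\ker w$.
\end{proof}

\subsection{The degree two operator}\label{operator}
From now on, $X$ is any smooth surface and $n>\max\{\ell,1\}$. Let $\Delta\subset X\times X$ be the diagonal. The restriction map and its dual compose to
\[\Theta\colon\reg_\Delta\otimes\pr_1^*\omega_X^{-1}[-2]\cong\reg_\Delta^\vee\to\reg_{X\times X}\to\reg_\Delta\,.\]
On $\{x\}\times X$ this becomes a class $\theta\in A^2$, namely the image of a generator of the line $\Ext^2(\C(x),\reg_X)$. The map $\Ext^2(\C(x),\reg_X)\to A^2$ is onto, as $\Ext^3(\C(x),-)$ vanishes on sheaves. So $\theta$ generates $A^2$.

Let $\Delta_n:=\{x=y_1=\dots=y_n\}\subset X\times X^n$. Then $\reg_{\Delta_n}$ is the derived tensor product of the pull-backs of $\reg_\Delta$ along the $n$ maps $(x,y_b)$. Let $\Theta_b$ be $\Theta$ acting on the $b$-th tensor factor. By definition,
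\[\cP^0=\Inf_{\sym_\ell\times(\sym_n\times\sym_\ell)}^{\sym_\ell\times\sym_m}\bigl((\reg_{\Delta_n}\otimes\alt_n)\boxtimes\mathcal E\bigr)\,,\]
where $\mathcal E$ is the kernel of the identity of $\D^b_{\sym_\ell}(X^\ell)$. So the $\sym_n$-invariant sum $\Theta_1+\dots+\Theta_n$ induces a morphism
\[h_0\colon\cP^0\star\cD\to\cP^0\,.\]
For a morphism $g\colon\cQ\star\cD\to\cQ$ we write $g^k:=g\circ(g\star\cD)\circ\dots\circ(g\star\cD^{k-1})\colon\cQ\star\cD^k\to\cQ$, with $g^0=\id$. We define
\[\psi\colon\bigoplus_{k=0}^{n-1}\cD^k\to\cP^R\star\cP^0\]
as the morphism whose $k$-th component is adjoint to $h_0^k\circ(\pi\star\cD^k)\colon\cP\star\cD^k\to\cP^0$.

\subsection{The lower bound}
\begin{prop}\label{lower}
The kernels $\cP^R\star\cP^j$ for $j\ge1$ and the kernel $\cone(\psi)$ are negligible.
\end{prop}
\begin{proof}
The open sets $(U\times U^\ell)^2$, for $U\subset X$ affine and open, cover $Y\times Y$. On the support of every $\cP^i$ we have $\{x,x_1,\dots,x_\ell\}=\{y_1,\dots,y_m\}$. Hence the restrictions of $\cP^R\star\cP^j$ and $\psi$ to such an open set are the ones constructed from the surface $U$, and we may assume that $X$ is affine. By (\ref{testG}), we then have to show for each of our kernels $\cZ$ that $\Hom^*_{\sym_\ell}(G_z,\FM_\cZ(G_x))$ vanishes for $z\ne x$ and lies in degrees $\ge2n-1$ for $z=x$. Note that
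\begin{equation}\label{adj}
\Hom^*_{\sym_\ell}(G_z,H^RH^j(G_x))\cong\Hom^*_{\sym_m}(H(G_z),H^j(G_x))\quad\text{for all $j\ge0$}\,.
\end{equation}

Let $z\ne x$. As $2n>m$, no point of $X^m$ has $n$ coordinates equal to $x$ and $n$ coordinates equal to $z$. So $H(G_z)$ and $H^j(G_x)$ have disjoint supports. The same is true of $G_z$ and $D^k(G_x)$. This gives the vanishing.

Let $z=x$ and $j\ge1$. By (\ref{VI}), the space (\ref{adj}) is a sum of copies of $\Hom^*_{\sym_{n+j}}(V,T_{n+j})$, and Lemma \ref{second} applies.

It remains to treat $\cone(\psi)$ for $z=x$. With $B:=\Inf_1^{\sym_\ell}\reg_{X^\ell}$ we have
\[G_x=\C(x)\boxtimes B\quad,\quad W=E_n\boxtimes B=\Inf_{\sym_n}^{\sym_n\times\sym_\ell}T_n\quad,\quad V^0=\Inf_{\sym_n\times\sym_\ell}^{\sym_m}W\,.\]
After trivialising the fibre of $\omega_X$ at $x$, the map induced by $\psi$ takes the form
\[\bigoplus_{k=0}^{n-1}A[-2k]\otimes\End_{\sym_\ell}(B)\longrightarrow\Hom^*_{\sym_m}(V,V^0)\cong\Hom^*_{\sym_n\times\sym_\ell}(V,W)\,.\]
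It sends an element $f=a\boxtimes b$ of the $k$-th summand to $h_0^k\circ\pi\circ H(f)=h_0^k\circ H^0(f)\circ\pi$. On $V^0$ we have $h_0=\Inf(t\boxtimes\id_B)$ and $H^0(f)=\Inf(\delta_*(a)\boxtimes b)$. So the image of $f$ in the right-hand space is $(t^k\delta_*(a)\boxtimes b)\circ w$. By Lemma \ref{lzero}, our map is thus an isomorphism onto
\[S^nA\otimes\End_{\sym_\ell}(B)\cong\Hom^*_{\sym_n\times\sym_\ell}(W,W)\]
followed by composition with $w$. The third term in the long exact sequence of $w$ is
\[\Hom^*_{\sym_n\times\sym_\ell}(\ker w,W)\cong\Hom^*_{\sym_n}(\ker w,T_n)\,,\]
which lies in degrees $\ge2n-1$ by Lemma \ref{second}. So our map is bijective in degrees $\le 2n-2$ and injective in degree $2n-1$. This is the required bound for $\cone(\psi)$.
\end{proof}

\subsection{Lifting the operator}
Set $\cK:=\cP^R\star\cP$ and complete $\pi$ to an exact triangle $\cP\to\cP^0\to\cQ$. Then $\cQ$ is an iterated extension of the $\cP^j[1-j]$ for $j\ge1$, so $\cP^R\star\cQ$ is negligible by Proposition \ref{lower}. By Lemma \ref{negl}(a) it lies in degrees $\ge2n-1\ge3$. Since $\cD$ is a sheaf placed in degree $2$, we get
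\[\Hom(\cP\star\cD,\cQ)\cong\Hom(\cD,\cP^R\star\cQ)=0\,.\]
Hence there is a morphism $h\colon\cP\star\cD\to\cP$ with $\pi\circ h=h_0\circ(\pi\star\cD)$. Let $\phi_k\colon\cD^k\to\cK$ be adjoint to $h^k$ and set
\[\phi:=(\phi_0,\dots,\phi_{n-1})\colon\bigoplus_{k=0}^{n-1}\cD^k\to\cK\,.\]
We have $\pi\circ h^k=h_0^k\circ(\pi\star\cD^k)$ for all $k$, which means that $(\cP^R\star\pi)\circ\phi=\psi$. The octahedral axiom gives an exact triangle
\[\cP^R\star\cQ[-1]\to\cone(\phi)\to\cone(\psi)\,.\]
Its outer terms are negligible, so $\cone(\phi)$ is negligible.

\subsection{The upper bound and the monad structure}
\begin{prop}\label{iso}
The morphism $\phi$ is an isomorphism.
\end{prop}
\begin{proof}
For $p,q\in Y$ we have by (\ref{testC})
\begin{equation}\label{fibres}
\Hom^i_{\sym_m}(H(C_q),H(C_p))\cong\Hom^i_{\sym_\ell}(C_q,\FM_\cK(C_p))\cong\Ho^{i-2\ell-2}(\cK_{|(p,q)})\,.
\end{equation}
For $i<0$ the middle term vanishes. Indeed, it does so with $\cD^k$ in place of $\cK$, because $D^k(C_p)$ is a sheaf placed in degree $2k\ge0$. It also does so with $\cone(\phi)$ in place of $\cK$, by Lemma \ref{negl}(b).

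The objects $H(C_p)$ and $H(C_q)$ have finite support. So Serre duality applies to them even if $X$ is not projective, as one sees by passing to a smooth compactification of $X$. By (\ref{twist}) we have $H(C_q)\otimes\omega_{X^m}\cong H(C_q)$. Thus
\[\Hom^i_{\sym_m}(H(C_q),H(C_p))\cong\Hom^{2m-i}_{\sym_m}(H(C_p),H(C_q))^\vee=0\quad\text{for $i>2m$}\,.\]
By (\ref{fibres}), all fibres of $\cK$ lie in degrees $\le2m-2\ell-2=2n-2$. By Nakayama's lemma, so does $\cK$. The source of $\phi$ lies in degrees $\le2n-2$ as well, and hence so does $\cone(\phi)$. But $\cone(\phi)$ lies in degrees $\ge2n-1$ by Lemma \ref{negl}(a). Therefore it is zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{iso} gives condition (i) of Section \ref{Pdef}, with the $\phi_k$ as the inclusions of the summands. The monad multiplication $\cK\star\cK\to\cK$ is induced by the counit. So its composition with $\phi_1\star\phi_k$ is adjoint to $h^k\circ(h\star\cD^k)=h^{k+1}$, which means that it equals $\phi_{k+1}$. For $0\le k\le n-2$ this is condition (ii). Condition (iii) was checked in Section \ref{cond3}.
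\end{proof}

\section{Remarks on the proof}
\subsection{Sharpness of the bound}
For $\ell=1$, the proof of Lemma \ref{first} gives $\Hom^*_{\sym_{n+1}}(V_{1,n},E_{n+1})\cong(S^{n+1}A^+)[1]$, which is non-zero in degree $2n-1$. So $\cP^R\star\cP^1$ does not vanish, and the bound cannot be improved. This agrees with the non-orthogonality found in \cite[Section 3.8]{Kru}. Such terms have to cancel in $\cP^R\star\cP$, and Serre duality shows that they do without our knowing the maps between them.

\subsection{The curve case}
The same filtrations recover \cite[Proposition A(i)]{Kru}, which says that $H_{\ell,n}$ is fully faithful for a smooth curve $X$ and $n>\max\{\ell,1\}$. For a curve, $A^+=A^1$ is one-dimensional and odd. Hence $S^cA^+=0$ for $c\ge2$, and $\delta_*\colon A\to S^nA$ is an isomorphism. It follows that the spaces in Lemmas \ref{first} and \ref{second} vanish in all degrees. The proof of Proposition \ref{lower} then shows that $\cP^R\star\cP^j=0$ for $j\ge1$, and that the adjoint of $\pi$ is an isomorphism from the kernel of the identity to $\cP^R\star\cP^0$. So the unit $\id\to H^RH$ is an isomorphism.

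\end{document}
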